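# Weak Uncertainty Aversion and the Existence of a Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak uncertainty aversion asks a decision maker to value randomization between two indifferent acts only when it hedges them perfectly. On a fixed state space, it is the weakest member of a strict hierarchy of ambiguity attitudes. We show that this hierarchy collapses when the decision maker faces many independent urns. Under symmetry and a dominance condition, the axiom holds if and only if she is more ambiguity averse than a Bayesian with an i.i.d. prior. Otherwise, some event and its complement both have matching probabilities arbitrarily close to one. The same method yields a common prior theorem for two agents who learn the draws in different orders. None of these results assumes convex preferences.

## 1 Introduction

Since Ellsberg (1961), aversion to unknown odds has usually been modeled as a preference for hedging. The *uncertainty aversion* axiom of Gilboa and Schmeidler (1989) requires a decision maker (DM) to weakly prefer every mixture of two indifferent acts to the acts themselves. Experimental subjects often violate it, in particular by seeking ambiguity when they bet on unlikely events (Trautmann and van de Kuilen (2015)).

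Nakamura and Yanagita (2025, henceforth NY) therefore study *weak uncertainty aversion*, which applies only to mixtures that remove all ambiguity. They characterize it by the cautious dual-self expected utility (EU) model. The axiom is attractive because it seems to demand so little. Chandrasekher, Frick, Iijima, and Le Yaouanq (2022, henceforth CFIL) show that preference for perfect hedges among $k$ acts becomes strictly stronger as $k$ rises from two to the number of states. Only at the top of this hierarchy must the DM be more ambiguity averse than some Bayesian, whose prior we call a *benchmark*. The lower levels leave room for ambiguity seeking for unlikely events.

These results concern a single source of uncertainty. To see what a second source changes, consider an urn with red, green, and blue balls in unknown proportions. The DM puts weight $0.6$ on the worst outcome and $0.4$ on the best. She satisfies *weak uncertainty aversion*. She has no benchmark, since a bet on each color has matching probability $0.4>1/3$. Now draw a ball from each of two such urns, and let $E$ be the event that the first ball is red or the two balls match.

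**Table 1.** The bet on $E$

| First ball | Second red | Second green | Second blue | Value of the row |
|---|---|---|---|---|
| Red | 1 | 1 | 1 | 1 |
| Green | 0 | 1 | 0 | 0.4 |
| Blue | 0 | 0 | 1 | 0.4 |

Reasoning row by row, she values the bet on $E$ at $0.6\times0.4+0.4\times1=0.64$. Whatever the second ball is, the bet on $E^c$ wins for some but not all colors of the first. Reasoning column by column, she values that bet at $0.4$. The two values sum to more than one, which *weak uncertainty aversion* forbids.

We show that, given enough urns, every DM without a benchmark runs into this contradiction. Our setting is that of NY, with a sequence of urns and two further axioms. The urns are treated symmetrically, and a comparison that is favorable after every outcome of some urns is accepted before they are observed. Our main result is that *weak uncertainty aversion* then holds if and only if there is a distribution $p$ over colors such that

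$$U(f)\le \mathbb E_{p^\infty}[u(f)]\quad\text{for every act } f. \tag{1}$$

Thus an axiom about two acts delivers a subjective prior, and the bottom of CFIL's hierarchy coincides with its top.

We then quantify the result. Suppose that, in each urn, each of $k$ colors has matching probability at least $1/k+\delta$. With a number of urns polynomial in $k$ and $1/\delta$, there is an event such that the DM is almost sure of it and also almost sure of its complement. Ambiguity seeking of this kind therefore cannot be confined to unlikely events.

Our third result needs neither of the two additional axioms. Two agents have arbitrary dual-self preferences over each draw and evaluate acts recursively, but learn the draws in opposite orders. Outside an explicit degenerate case, they never bet against each other if and only if they have a common benchmark.

Benchmarks were introduced by Ghirardato and Marinacci (2002). Earlier derivations from perfect hedges require the number of acts to grow with the state space (Chateauneuf and Tallon (2002); CFIL). Common priors are linked to the absence of betting by Billot et al. (2000) for maxmin preferences and by Rigotti, Shannon, and Strzalecki (2008) for convex preferences. Ghirardato and Siniscalchi (2018) replace convexity with a weaker condition on each agent's preference. We impose no ambiguity attitude, and the existence of each agent's benchmark is part of the conclusion. Our environment follows the models of repeated experiments in Epstein and Schneider (2003) and Epstein and Seo (2010).

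The proofs use ideas from combinatorics. The guessing strategy behind Theorem 2 is that of Alon et al. (2020), who build on Butler et al. (2008) and Gadouleau and Georgiou (2015). Theorems 1, 3, and 4 use random codes with list decoding (Elias (1957)). That a pairwise consistency condition can become stronger under independent copies is also known in quantum foundations (Fritz et al. (2013)).

Section 2 presents the framework and the main theorem. Section 3 gives the quantitative result, and Section 4 studies betting. Section 5 relaxes *certainty independence*. The Appendix contains the proofs.

## 2 Benchmark representations

### 2.1 Framework

Let $S$ be a finite set of at least two colors, and let $X$ be the set of lotteries over prizes. One ball is drawn from each urn $t\in\mathbb N$, so the state space is $\Omega=S^{\mathbb N}$. For finite $A\subset\mathbb N$, let $\mathcal F_A$ be the set of acts $f:\Omega\to X$ that depend only on the draws $s_A\in S^A$. Let $\Phi_A$ be the corresponding set of real-valued functions. Put $\mathcal F=\bigcup_A\mathcal F_A$ and $\Phi=\bigcup_A\Phi_A$.

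Events also depend on finitely many draws. Acts are mixed state by state, and lotteries are identified with constant acts. We write $[k]=\{1,\dots,k\}$, and $p^\infty$ for the i.i.d. measure with marginal $p\in\Delta(S)$.

A functional $I$ on $\Phi$, or on $\mathbb R^S$, is a *niveloid* if it is monotone, $I(0)=0$, and $I(\varphi+c)=I(\varphi)+c$ for constants $c$. It is *homogeneous* if $I(\lambda\varphi)=\lambda I(\varphi)$ for $\lambda\ge0$.

### 2.2 Axioms

A relation $\succsim$ on $\mathcal F$ is an ***invariant biseparable preference*** if it satisfies *non-triviality*, *weak order*, *continuity*, *monotonicity*, and *certainty independence*. Equivalently, it is represented by $U(f)=I(u(f))$, where $u$ is nonconstant and affine and $I$ is a homogeneous niveloid (Ghirardato, Maccheroni, and Marinacci (2004), Lemma 1). We normalize $u$ so that $[-1,1]\subset u(X)$. The number $I(\mathbf 1_E)$ is the *matching probability* of the event $E$.

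**Axiom 1 (Weak Uncertainty Aversion).** If $f\sim g$, $\alpha\in(0,1)$, and the outcomes of $\alpha f+(1-\alpha)g$ in all states are indifferent to one another, then $\alpha f+(1-\alpha)g\succsim f$.

The case $\alpha=1/2$ is *simple diversification* (Siniscalchi (2009)). The analogous axiom for mixtures of $k$ acts is CFIL's *$k$-ambiguity aversion*.

The next two axioms express that the urns are alike and unrelated.

**Axiom 2 (Symmetry).** Every act is indifferent to each act obtained from it by permuting finitely many urns.

**Axiom 3 (Dominance across Urns).** Let $A$ and $B$ be disjoint and finite, $f\in\mathcal F_{A\cup B}$, and $g\in\mathcal F_A$. If $f(s_A,\cdot)\succsim g(s_A)$ for every $s_A\in S^A$, then $f\succsim g$.

Here $f(s_A,\cdot)$ is an act on the urns in $B$, and $g(s_A)$ is a lottery. If the draws in $A$ say nothing about $B$, the DM would choose $f$ over $g$ after seeing any $s_A$. The axiom asks her to do so without looking. It is the inequality implied by epistemic irrelevance in the theory of imprecise probabilities (Walley (1991)).

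Axioms 2 and 3 hold for EU with an i.i.d. prior. They also hold for Gilboa and Schmeidler's independent product, which minimizes over the measures $\bigotimes_t p_t$ with each $p_t$ in a given set. By Proposition 1 below, they place no restriction on preferences over a single urn.

### 2.3 Representation

**Definition 1.** A probability measure $Q$ is a ***benchmark*** for $I$ if $I(\varphi)\le\mathbb E_Q[\varphi]$ for all $\varphi$.

In other words, whenever the DM prefers an act to a lottery, so does a Bayesian with prior $Q$. A DM with a benchmark is $k$-ambiguity averse for every $k$.

**Theorem 1.** *Let $\succsim$ be an invariant biseparable preference that satisfies symmetry and dominance across urns. Then $\succsim$ satisfies weak uncertainty aversion if and only if $p^\infty$ is a benchmark for some $p\in\Delta(S)$.*

By Theorem 1 of CFIL, the restriction to each $\mathcal F_A$ has a dual-self representation with a collection $\mathbb P_A$ of closed convex sets of priors. Our conclusion can therefore be written as

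$$U(f)=\min\Big\{\max_{P\in\mathbb P_A}\min_{Q\in P}\mathbb E_Q[u(f)],\ \mathbb E_{p^\infty}[u(f)]\Big\}.$$

In NY's representation, the DM compares an intrapersonal game with its dual game. Here a single Bayesian evaluation replaces the dual game. In CFIL's terms, *weak uncertainty aversion* makes any two sets in $\mathbb P_A$ intersect. Theorem 1 shows that all of them contain one i.i.d. prior, since a prior outside some $P$ could be separated from it and would not be a benchmark.

The reason for the result can be seen in a guessing game. Suppose that there is no benchmark for one urn. Then there are $k$ acceptable acts whose average is a sure loss. In a long block of draws, at least one of them, say act $i$, loses heavily when repeated. Call $i$ the *hat* of the block. The DM accepts act $i$ on every draw, so she is almost sure that it will not lose heavily. For each fixed $i$, she is therefore almost sure that the hat is not $i$, although the hat must take some value.

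Now arrange the blocks in two rows, and let each block guess its own hat from the hats in the other row. With enough blocks, there are guessing rules under which some guess is always correct. Conditioning on the first row, the DM is almost sure that all guesses in the second row are wrong. Conditioning on the second row, she is almost sure that all guesses in the first row are wrong. These two events are disjoint.

The next result identifies exactly which single-urn preferences survive.

**Proposition 1.** *Every homogeneous niveloid $J$ on $\mathbb R^S$ is the single-urn restriction of an invariant biseparable preference that satisfies symmetry and dominance across urns. This preference can be chosen to satisfy weak uncertainty aversion if and only if $J$ has a benchmark.*

In particular, the conclusion of Theorem 1 cannot be strengthened to *uncertainty aversion*.

## 3 Ambiguity seeking for unlikely events

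The guessing game gives an explicit bound, and it does not require the urns to be alike. For $k\ge2$ and $\delta,\varepsilon\in(0,1)$, let

$$L=\lceil k\ln 2k\rceil,\qquad N=\lceil L^2\log_2k\rceil,\qquad T=\lceil 2\delta^{-2}\ln(N/\varepsilon)\rceil .$$

**Theorem 2.** *Let $\succsim$ be an invariant biseparable preference that satisfies dominance across urns. Suppose that for each of $(L+N)T$ urns $t$, there are $\varphi_{t,1},\dots,\varphi_{t,k}\in\Phi_{\{t\}}$ with values in $[-1,1]$ such that*

$$I(\varphi_{t,i})\ge0\ \text{ for all } i,\qquad \frac1k\sum_{i=1}^k\varphi_{t,i}\le-\delta .$$

*Then some event $E$ satisfies $I(\mathbf 1_E)\ge1-\varepsilon$ and $I(\mathbf 1_{E^c})\ge1-\varepsilon$.*

The hypothesis holds if the colors of each urn can be partitioned into $k$ events $A_i$ with matching probabilities at least $1/k+\delta$. To see this, take $\varphi_{t,i}=\mathbf 1_{A_i}-1/k-\delta$. The number of urns is $O\big(k^2(\log k)^3\delta^{-2}\log(k/\varepsilon)\big)$. Appendix A4 shows that the factor $\delta^{-2}$ is necessary.

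**Corollary 1.** *Let $\succsim$ be an invariant biseparable preference that satisfies symmetry and dominance across urns. Then $\sup_E\{I(\mathbf 1_E)+I(\mathbf 1_{E^c})\}$ equals $1$ if weak uncertainty aversion holds, and equals $2$ otherwise.*

Hence any bound below two on the sum of complementary matching probabilities already implies (1).

## 4 Common priors and betting

We now drop Axioms 2 and 3 and consider dynamically consistent agents. An agent evaluates each draw by a niveloid $J$ on $\mathbb R^S$ and learns $n$ draws in an order $\sigma$. Her *recursive value* $V^\sigma(\varphi)$ is obtained by backward induction. She applies $J$ to the last draw with all earlier draws fixed, then to the preceding draw, and so on. We write $V^\to$ and $V^\leftarrow$ for the orders $(1,\dots,n)$ and $(n,\dots,1)$.

There are two agents, with homogeneous niveloids $J_1,J_2$ and orders $\sigma_1,\sigma_2$. A *bet* is a transfer $\varphi\in\mathbb R^{S^n}$, in utility units, such that $V_1^{\sigma_1}(\varphi)>0$ and $V_2^{\sigma_2}(-\varphi)>0$.

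**Theorem 3.** *The following statements are equivalent.*

*(i) For every $n$ and every pair of orders, there is no bet.*

*(ii) For every $n$, there is no bet when the orders are $(1,\dots,n)$ and $(n,\dots,1)$.*

*(iii) Either $J_1$ and $J_2$ have a common benchmark, or there are a nonempty $D\subset S$ and a labeling $\{i,j\}=\{1,2\}$ such that*

$$J_i(\varphi)\le\min_{s\in D}\varphi(s)\quad\text{and}\quad J_j(\varphi)\le\max_{s\in D}\varphi(s)\quad\text{for all }\varphi\in\mathbb R^S.$$

*If these statements fail, then for every $\varepsilon>0$ and all large $n$, some event $E$ satisfies $V_1^\to(\mathbf 1_E)\ge1-\varepsilon$ and $V_2^\leftarrow(\mathbf 1_{E^c})\ge1-\varepsilon$.*

The second alternative in (iii) is degenerate: agent $i$ would pay nothing to bet against any color in $D$. If each agent attaches positive value to a bet against each color, then absence of betting is equivalent to a common benchmark.

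When $J_1=J_2$, the second alternative itself implies a benchmark. Two copies of any DM without a benchmark will therefore bet against each other merely because they receive the same information in different orders.

## 5 Discussion

### 5.1 Variational dual-self representations

NY also study the preferences represented by $I(u(f))$, where $u(X)=\mathbb R$ and $I$ is a niveloid that need not be homogeneous. These are CFIL's variational dual-self preferences with unbounded utility. NY show that in this class *simple diversification* is strictly weaker than *weak uncertainty aversion*. With many urns, this distinction also disappears.

**Theorem 4.** *Let $\succsim$ be represented by $I(u(f))$, where $u$ is affine, $u(X)=\mathbb R$, and $I$ is a niveloid. Suppose that symmetry and dominance across urns hold. Then simple diversification, weak uncertainty aversion, and the existence of an i.i.d. benchmark are equivalent.*

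We do not have a counterpart of Theorem 3 for this class. Its condition (iii) would have to change, because the functionals $\theta^{-1}\ln\mathbb E_p[e^{\theta\varphi}]$ are unaffected by the order of the draws and yield further pairs of agents who never bet.

### 5.2 Preferences without constant additivity

Theorem 4 does not extend to all monotone continuous preferences. Let $S=\{1,2\}$, $h_1(z)=\max\{z,2z\}$, and $h_2(z)=\max\{z,z/2\}$. These increasing maps commute, and $\min\{h_1,h_2\}$ is the identity. Hence

$$I(\varphi)=\min_{s\in S^n}\,h_{s_1}\circ\dots\circ h_{s_n}\big(\varphi(s)\big)$$

is well defined on $\Phi$. It is monotone, continuous, and quasi-concave, it fixes constants, and it satisfies Axioms 2 and 3. In particular, *uncertainty aversion* holds. On one urn, however, $I(1,2)=2$ and $I(-1,-2)=-1$. A benchmark would have to put probability one on each of the two colors.

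### 5.3 Remark on dominance across urns

A DM without a benchmark can keep *weak uncertainty aversion* by giving up Axiom 3. If $J$ is homogeneous and $J(\varphi)+J(-\varphi)\le0$ for all $\varphi$, backward induction gives the same inequality for each $V^\sigma$. The functional $\min_\sigma V^\sigma$, which selects the order cautiously in the spirit of NY, is then symmetric and weakly uncertainty averse. By Theorem 1, such a DM must sometimes reject an act that she would accept after every outcome of some other urns.

## Appendix

### A1. Preliminaries

We work with functionals. In the homogeneous case, any $\varphi$ can be rescaled into the range of $u$. In Theorem 4 no rescaling is needed.

Taking each $g(s_A)$ to be a certainty equivalent shows that Axiom 3 is equivalent to

$$I(\varphi)\ge I\big(s_A\mapsto I(\varphi(s_A,\cdot))\big)\qquad(\varphi\in\Phi_{A\cup B}). \tag{2}$$

The functions $\varphi-I(\varphi)$ and $-\varphi-I(-\varphi)$ both have value zero, and their average is constant. Thus *simple diversification* implies

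$$I(\varphi)+I(-\varphi)\le0. \tag{3}$$

If $Q$ is a benchmark and indifferent acts $f,g$ mix to the constant utility $c$, then $U(f)\le\alpha\mathbb E_Q[u(f)]+(1-\alpha)\mathbb E_Q[u(g)]=c$. So a benchmark implies *weak uncertainty aversion*.

We allow recursive values to use a different niveloid $J_t$ for each urn, and abbreviate $V^\sigma(\mathbf 1_E)$ to $V^\sigma(E)$. Each $V^\sigma$ is a niveloid, and it is homogeneous if all $J_t$ are. It is unaffected by urns on which its argument does not depend. If $J_t$ is the restriction of $I$ to urn $t$, iterating (2) gives

$$I\ge V^\sigma\quad\text{for every order }\sigma. \tag{4}$$

The same holds when disjoint blocks of $m$ urns are treated as single urns with color set $S^m$.

**Lemma 1.** *Fix an order $\sigma$ of $n$ urns.*

*(a) Let $\varphi=\sum_t\psi_t$, where $\psi_t$ depends only on $s_t$ and earlier draws. If $J_t$ assigns $\psi_t$ a nonnegative value after every history, then $V^\sigma(\varphi)\ge0$.*

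*(b) Let the $J_t$ be homogeneous, and let $\psi_t\in[-1,1]^S$ satisfy $J_t(\psi_t)\ge0$. For $\delta>0$,*

$$V^\sigma\Big(\sum_t\psi_t(s_t)>-\delta n\Big)\ge1-e^{-\delta^2n/2}.$$

*(c) Let the $J_t$ be homogeneous, and split the urns into consecutive groups $1,\dots,r$. Suppose that $E_l$ depends only on the first $l$ groups, and that after every outcome of the preceding groups its section has recursive value at least $a_l\ge0$. Then $V^\sigma(\bigcap_lE_l)\ge\prod_la_l$.*

*Proof.* (a) By constant additivity, evaluating the last draw leaves a function at least as large as the sum of the earlier terms. Repeat this step.

(b) This is Hoeffding's (1963) argument. For $z\in[-1,1]$ we have $e^{-\delta z}\le\cosh\delta-z\sinh\delta$. Hence $J_t(-e^{-\delta\psi_t})\ge-\cosh\delta\ge-e^{\delta^2/2}$. For $Z=\exp(-\delta\sum_t\psi_t(s_t))$, homogeneity gives $V^\sigma(-Z)\ge-e^{\delta^2n/2}$. The complement $B$ of the stated event satisfies $\mathbf 1_B\le e^{-\delta^2n}Z$. Therefore $V^\sigma(B^c)=1+V^\sigma(-\mathbf 1_B)\ge1-e^{-\delta^2n/2}$.

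(c) Evaluating the last group leaves at least $a_r\mathbf 1_{E_1\cap\dots\cap E_{r-1}}$. Apply homogeneity and induction. ∎

**Lemma 2.** *Suppose that a family of niveloids on $\mathbb R^S$ has no common benchmark. Then there are $\varphi_1,\dots,\varphi_k\in\mathbb R^S$, not necessarily distinct, such that each has nonnegative value under some member of the family and their average is negative in every state.*

*Proof.* For each $p\in\Delta(S)$, some member $J$ and some $\varphi$ satisfy $J(\varphi)>\mathbb E_p[\varphi]$. Subtracting a constant, we may assume $J(\varphi)=0>\mathbb E_p[\varphi]$. By compactness, finitely many such functions satisfy $\max_p\min_l\mathbb E_p[\varphi_l]<0$. By the minimax theorem, some convex combination of them is negative in every state. Choose rational weights and repeat the functions accordingly. ∎

The next lemma is a standard random coding bound. The point is that $L$ does not depend on $W$.

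**Lemma 3.** *Fix $M,\delta>0$ and an integer $L\ge2M^2\delta^{-2}(1+\ln|S|)$. Let $\varphi_1,\dots,\varphi_k\in[-M,M]^S$ have average $\bar\varphi$. For every nonempty finite set $W$ and integer $N>L\ln|W|$, there is $c:W\to[k]^N$ such that, for each $y\in S^N$, fewer than $L$ elements $w\in W$ satisfy*

$$\sum_{t=1}^N\varphi_{c_t(w)}(y_t)>\sum_{t=1}^N\bar\varphi(y_t)+\delta N.$$

*Proof.* Choose all $c_t(w)$ independently and uniformly. For fixed $y$ and $w$, Hoeffding's inequality bounds the probability of the displayed event by $e^{-N\delta^2/(2M^2)}$. For $L$ distinct elements, these events are independent, so all occur with probability at most $e^{-N}|S|^{-N}$. A union bound over $y$ and the $L$ elements gives a failure probability of at most $|W|^Le^{-N}<1$. ∎

### A2. Proofs of Theorems 1 and 4

The following lemma is the main step. It does not assume homogeneity.

**Lemma 4.** *If a niveloid $J$ on $\mathbb R^S$ has no benchmark, then $V^\to(F)+V^\leftarrow(-F)>0$ for some $n$ and $F\in\mathbb R^{S^n}$.*

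*Proof.* By Lemma 2, there are $M,\delta>0$ and $\varphi_1,\dots,\varphi_k\in[-M,M]^S$ with $J(\varphi_i)\ge0$ and $\bar\varphi\le-2\delta$. Take $L$ from Lemma 3. For an integer $m$, put $N=\lfloor L^2\ln(km)\rfloor+1$. Since $N$ grows logarithmically in $m$, we can fix $m$ so large that

$$\delta N>LM\qquad\text{and}\qquad 2\delta m>M(N+L). \tag{5}$$

Let $n=Lm+N$. Write a state as $(x,y)$, where $x$ consists of the first $L$ segments of $m$ draws and $y$ consists of the last $N$ draws.

*Step 1: Plans with bounded gains.* List the draws of a segment in the backward order as $z_1,\dots,z_m$. A *plan* $(i,r)\in[k]\times[m]$ takes the payoffs $\varphi_i(z_r),\varphi_i(z_{r+1}),\dots$. It stops as soon as their sum is positive or the segment ends. Every plan pays at most $M$.

For every $z$, some plan pays at most $-2\delta m$. Indeed, choose $i$ with $\sum_{t=1}^m\varphi_i(z_t)\le-2\delta m$. Let $r-1$ maximize the partial sums $\sum_{t=1}^{q}\varphi_i(z_t)$ over $q=0,\dots,m$. The total is negative, so $r\le m$. The running sum from $r$ is never positive, so this plan continues to the end. Because the maximal partial sum is nonnegative, the plan pays at most $-2\delta m$.

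*Step 2: The forward act.* Let $W=([k]\times[m])^L$. For each $x$, choose $w(x)\in W$ whose $l$-th component is a plan paying at most $-2\delta m$ on segment $l$ of $x$. Since $N>L\ln|W|$, Lemma 3 provides a map $c$. Define

$$F(x,y)=\sum_{t=1}^N\varphi_{c_t(w(x))}(y_t),\qquad \Lambda(y)=\Big\{w\in W:\sum_{t=1}^N\varphi_{c_t(w)}(y_t)>-\delta N\Big\}.$$

The forward order reveals $x$ first, so $V^\to(F)\ge0$ by Lemma 1(a). Since $\bar\varphi\le-2\delta$, Lemma 3 gives $|\Lambda(y)|<L$ for every $y$.

*Step 3: The backward act.* Enumerate each $\Lambda(y)$ as $w^1,w^2,\dots$. For $l\le|\Lambda(y)|$, play on segment $l$ of $x$ the plan given by the $l$-th component of $w^l$. Do nothing on the other segments. Let $G(x,y)$ be the total payoff. The backward order reveals $y$ first, so $V^\leftarrow(G)\ge0$ by Lemma 1(a).

*Step 4: The sum is a sure loss.* If $w(x)\notin\Lambda(y)$, then $F+G\le-\delta N+LM$. If $w(x)=w^l\in\Lambda(y)$, then segment $l$ pays at most $-2\delta m$, and so $F+G\le MN-2\delta m+LM$. Both bounds are negative by (5). Thus $-F\ge G+\eta$ for some $\eta>0$, and $V^\leftarrow(-F)\ge\eta$. ∎

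**Lemma 5.** *Let $I$ be a symmetric niveloid on $\Phi$ satisfying (2). If its restriction to each $\Phi_{[m]}$ has a benchmark, then $I$ has an i.i.d. benchmark.*

*Proof.* Let $\mathcal C_m$ be the set of Borel probability measures on $\Omega$ that are benchmarks for the restriction to $\Phi_{[m]}$. These sets are nonempty, convex, weakly compact, and decreasing in $m$. By symmetry, averaging over permutations of the first $m$ urns gives an element $Q_m\in\mathcal C_m$ invariant under them. Any limit point $Q$ of $(Q_m)$ is an exchangeable benchmark for $I$. By de Finetti's theorem, $Q=\int p^\infty\,d\nu(p)$ for a probability measure $\nu$ on $\Delta(S)$.

Take $p_0$ in the support of $\nu$, and suppose that $p_0^\infty$ is not a benchmark. Then some $\varphi\in\Phi_{[m]}$ satisfies $I(\varphi)=0>h(p_0)$, where $h(p)=\mathbb E_{p^\infty}[\varphi]$. Choose an open ball $O$ around $p_0$ on whose closure $h<0$. Let $B_n$ be the event that the empirical distribution of draws $m+1,\dots,m+n$ lies in $O$.

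Given those draws, the section of $\varphi\mathbf 1_{B_n}$ is either $\varphi$ or $0$. By (2),

$$0\le I(\varphi\mathbf 1_{B_n})\le\mathbb E_Q[\varphi\mathbf 1_{B_n}]=\int h(p)\,p^\infty(B_n)\,d\nu(p).$$

By the law of large numbers, $p^\infty(B_n)$ tends to one on $O$ and to zero outside its closure. The integrand is nonpositive on the boundary. The upper limit of the integral is therefore at most $\int_Oh\,d\nu<0$, a contradiction. ∎

We now prove both theorems. By A1, a benchmark implies *weak uncertainty aversion*, which implies *simple diversification* and hence (3).

Conversely, assume (3), and suppose that the restriction $J$ of $I$ to some $\Phi_{[m]}$ has no benchmark. Treat consecutive blocks of $m$ urns as single urns. By symmetry, each block is evaluated by $J$. Lemma 4 with color set $S^m$, together with (4), gives an $F$ with $I(F)+I(-F)>0$. This contradicts (3). Hence every restriction has a benchmark, and Lemma 5 completes the proof. ∎

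### A3. Proof of Proposition 1

Define $I_\emptyset(c)=c$ and, by induction on $|A|$,

$$I_A(\varphi)=\max_{t\in A}J\big(s_t\mapsto I_{A\setminus\{t\}}(\varphi(s_t,\cdot))\big). \tag{6}$$

Suppose that $\varphi$ does not depend on urn $r\in A$. The term $t=r$ equals $I_{A\setminus\{r\}}(\varphi)$. By induction, every other term equals the corresponding term for $A\setminus\{r\}$. Thus $I_A(\varphi)=I_{A\setminus\{r\}}(\varphi)$, and (6) defines one functional $I$ on $\Phi$. It is a symmetric homogeneous niveloid whose single-urn restriction is $J$.

We prove (2) by induction on $|A|$, the case $A=\emptyset$ being trivial. Let $\psi(s_A)=I(\varphi(s_A,\cdot))$, and let $t\in A$ attain the maximum in (6) for $\psi$. Then

$$I(\varphi)\ge J\big(s_t\mapsto I(\varphi(s_t,\cdot))\big)\ge J\big(s_t\mapsto I(\psi(s_t,\cdot))\big)=I(\psi).$$

If $J\le\mathbb E_p$, induction in (6) gives $I\le\mathbb E_{p^\infty}$, so *weak uncertainty aversion* holds. The converse follows from Theorem 1. ∎

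### A4. Proofs of Theorem 2 and Corollary 1

Divide the urns into $L$ left blocks and $N$ right blocks, each of size $T$. Define the hat of a block as the least $i\in[k]$ such that $\sum_t\varphi_{t,i}\le-\delta T$, where the sum is over the block. Such an $i$ exists by hypothesis. By Lemma 1(b), for each fixed $i$, the event that the hat differs from $i$ has recursive value at least $1-e^{-\delta^2T/2}\ge1-\varepsilon/N$.

We construct the guesses as in Alon et al. (2020). Choose maps $g_1,\dots,g_N:[k]^L\to[k]$ independently and uniformly. A given map fails to send a given set of $L$ points onto $[k]$ with probability at most $k(1-1/k)^L\le1/2$. All $N$ maps fail with probability at most $2^{-N}\le k^{-L^2}$, and there are fewer than $k^{L^2}$ such sets. We may therefore fix the maps so that every set of $L$ points is sent onto $[k]$ by some $g_j$.

Let $a\in[k]^L$ and $b\in[k]^N$ be the left and right hats. For each $b$, the set

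$$\Lambda(b)=\{a:g_j(a)\ne b_j\text{ for all }j\}$$

has fewer than $L$ elements, since no $g_j$ maps it onto $[k]$. Enumerate it as $a^1,a^2,\dots$. Set $h_l(b)=a^l_l$ for $l\le|\Lambda(b)|$, and $h_l(b)=1$ for the remaining $l\le L$. Define

$$E=\{b_j\ne g_j(a)\text{ for all }j\},\qquad E'=\{a_l\ne h_l(b)\text{ for all }l\}.$$

On $E$, we have $a=a^l$ for some $l$, and so $a_l=h_l(b)$. Hence $E'\subset E^c$.

Apply (4) and Lemma 1(c) with the left blocks first. This gives $I(\mathbf 1_E)\ge(1-\varepsilon/N)^N\ge1-\varepsilon$. With the right blocks first, we obtain $I(\mathbf 1_{E^c})\ge I(\mathbf 1_{E'})\ge(1-\varepsilon/N)^L\ge1-\varepsilon$. ∎

For Corollary 1, suppose first that *weak uncertainty aversion* holds. By (3), the sum is at most one, and it equals one for $E=\Omega$. If the axiom fails, there is no benchmark. By Lemma 5, the restriction to some $\Phi_{[m]}$ then has none. Lemma 2, homogeneity, and symmetry verify the hypothesis of Theorem 2 for blocks of $m$ urns, with fixed $k$ and $\delta$ and arbitrary $\varepsilon$. ∎

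Finally, we show that the factor $\delta^{-2}$ is necessary. Let $|S|=k\ge3$, let $\bar p$ be uniform, and for $\eta\in(0,1)$ put

$$J(\varphi)=(1-\eta)\mathbb E_{\bar p}[\varphi]+\tfrac{\eta}{2}(\min\varphi+\max\varphi).$$

Each color has matching probability $1/k+\delta$, where $\delta=\eta(1/2-1/k)$. Extend $J$ by (6).

Every application of $J$ is an expectation under some $q=(1-\eta)\bar p+\eta r$ with $r\in\Delta(S)$. Such a $q$ has relative entropy at most $\eta^2k$ with respect to $\bar p$. If $E$ depends on $n$ urns, the chain rule shows that $I(\mathbf 1_E)=Q(E)$ for some $Q$ whose relative entropy with respect to $\bar p^{\,n}$ is at most $\eta^2kn$. Applying Pinsker's inequality to $E$ and $E^c$ gives

$$I(\mathbf 1_E)+I(\mathbf 1_{E^c})\le1+\eta\sqrt{2kn}.$$

For fixed $k$ and $\varepsilon<1/2$, the conclusion of Theorem 2 therefore requires $n$ of order at least $\delta^{-2}$.

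### A5. Proof of Theorem 3

Suppose that (iii) holds. With a common benchmark $p$, both recursive values are bounded above by $\mathbb E_{p^n}$. In the second alternative, they are bounded above by the minimum and the maximum over $D^n$, respectively. In either case $V_1^{\sigma_1}(\varphi)+V_2^{\sigma_2}(-\varphi)\le0$. Thus (iii) implies (i), which implies (ii).

Suppose now that (iii) fails. It suffices to construct the event in the last statement, since $\mathbf 1_E-1/2$ is then a bet when $\varepsilon<1/2$. Throughout, $\{i,j\}=\{1,2\}$, and $V_i$ is agent $i$'s recursive value in her own order.

*Step 1: Nondegeneracy.* Let $D_i=\{s:J_i(\mathbf 1_{S\setminus\{s\}})=0\}$. For $s\in D_i$ and large $M$,

$$J_i(\varphi)\le J_i\big(\varphi(s)+M\mathbf 1_{S\setminus\{s\}}\big)=\varphi(s).$$

If $J_j(\mathbf 1_{S\setminus D_i})=0$, then $D_i$ is nonempty, and the same argument gives $J_j(\varphi)\le\max_{D_i}\varphi$. This would imply (iii). Hence there is $\gamma\in(0,1)$ such that, for both labelings,

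$$J_i(\mathbf 1_{S\setminus D_j})\ge\gamma,\qquad J_j(\mathbf 1_{S\setminus\{s\}})\ge\gamma\ \text{ for all } s\notin D_j.$$

*Step 2: Segments.* Call $z\in S^m$ *$i$-rich* if more than $\gamma m/2$ of its entries lie outside $D_j$. Put $\rho=e^{-\gamma^2m/8}$. Apply Lemma 1(b) to $\mathbf 1_{S\setminus D_j}-\gamma$, with deviation $\gamma/2$. It shows that agent $i$ assigns value at least $1-\rho$ to a segment of $m$ draws being $i$-rich.

For each fixed $i$-rich $z$, homogeneity gives

$$V_j(\text{the segment differs from }z)=1-\prod_{t=1}^m\big(1-J_j(\mathbf 1_{S\setminus\{z_t\}})\big)\ge1-(1-\gamma)^{\gamma m/2}\ge1-\rho.$$

*Step 3: Lists.* Apply Lemma 2 to $\{J_1,J_2\}$, and assign each resulting function to one agent who gives it nonnegative value. Let $\varphi^i_l=\varphi_l$ if $l$ is assigned to $i$, and $\varphi^i_l=0$ otherwise. After rescaling, there is $\delta>0$ such that

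$$\varphi^i_l\in[-1,1]^S,\qquad J_i(\varphi^i_l)\ge0,\qquad \bar\varphi^1+\bar\varphi^2\le-4\delta.$$

Take $L$ from Lemma 3 with $M=1$. Let $W=S^{Lm}$ and $N>L\ln|W|$, and let $c^i$ be the map that Lemma 3 provides for agent $i$. For $y\in S^N$, put

$$\Lambda_i(y)=\Big\{x\in W:\sum_{t=1}^N\varphi^i_{c^i_t(x)}(y_t)>-\delta N\Big\}.$$

For every $y$, some $i$ satisfies $\sum_t\bar\varphi^i(y_t)\le-2\delta N$. For that $i$, we have $|\Lambda_i(y)|<L$.

*Step 4: The events.* Write a state as $(x^1,y,x^2)$, where each $x^i\in W$ consists of $L$ segments. Agent $i$ sees $x^i$, then $y$, and then $x^j$. Let $R_i\subset W$ be the set of words all of whose segments are $i$-rich. Put $\Gamma_i(y)=R_i\cap\Lambda_i(y)$ if $|\Lambda_i(y)|<L$, and $\Gamma_i(y)=\emptyset$ otherwise. Define

$$E_i=\{x^i\in R_i\}\cap\{x^i\in\Lambda_i(y)\}\cap\{x^j\notin\Gamma_j(y)\}.$$

These two events are disjoint. Indeed, given $y$, choose $i$ with $|\Lambda_i(y)|<L$. Then $E_i$ implies $x^i\in\Gamma_i(y)$, which $E_j$ excludes.

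We bound agent $i$'s value of the three conditions in turn. By Step 2 and Lemma 1(c), the first has value at least $(1-\rho)^L$. Given any $x^i$, the second has value at least $1-e^{-\delta^2N/2}$ by Lemma 1(b).

For the third, fix $y$ and enumerate $\Gamma_j(y)$, which has fewer than $L$ words. The condition holds if, for every $l\le|\Gamma_j(y)|$, segment $l$ of $x^j$ differs from segment $l$ of the $l$-th word. The latter segments are $j$-rich, so Step 2 and Lemma 1(c) give a value of at least $(1-\rho)^L$. One more application of Lemma 1(c) yields

$$V_i(E_i)\ge(1-\rho)^{2L}\big(1-e^{-\delta^2N/2}\big).$$

Since $L$ is fixed, this exceeds $1-\varepsilon$ for large $m$ and $N$. Take $E=E_1$, so that $E_2\subset E^c$. Adding unused urns gives the conclusion for all larger $n$. ∎
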